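# Local subexponentiality of infinitely divisible laws without side conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Δ-subexponential and the locally subexponential infinitely divisible laws on the real line, with no monotonicity, moment or long-tail hypothesis. On the half-line we prove that long-tailedness follows from the convolution relation alone, apart from an arithmetic obstruction. These results strengthen both halves of the main theorem of Matsui and Watanabe. We also settle their problem on convolution roots.

## 1. Introduction

### Notation

Fix $c>0$ and $\Delta=(0,c]$. For a measure $\rho$ put
$$[\rho](x)=\rho((x-c,x]).$$
This is $\rho(x+\Delta)$ shifted by $c$, and $[\rho*\sigma]=\rho*[\sigma]$. We write $\|\rho\|$ for the total mass, and $\rho_{\le A}$, $\rho_{>A}$ for the restrictions to $\{|x|\le A\}$ and $\{|x|>A\}$. The relation $f\sim g$ means that both functions are eventually positive and $f/g\to1$ at $+\infty$.

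A measurable function $h$ is *long-tailed* if $h(x+y)\sim h(x)$ for each $y$. It is *almost decreasing* if $h(x+y)\le Ch(x)$ for all $y>0$ and all large $x$. For a distribution $F$:

- $F\in\mathcal L_\Delta$ if $[F]$ is long-tailed, and $F\in\mathcal D_\Delta$ if $[F]$ is almost decreasing;
- $F\in\mathcal S_\Delta$ if $F\in\mathcal L_\Delta$ and $[F^{*2}]\sim2[F]$.

The subscript $loc$ means "for every $c$". The subscript $ac$ means that densities replace $[F]$ and $[F^{*2}]$. A finite measure belongs to a class if it is nonzero and its normalization does. Throughout, $\mu$ is an infinitely divisible (ID) law with Lévy measure $\nu$.

### Previous results

For ordinary tails, subexponentiality of $\mu$ was characterized in [EGV] and [P]. The class $\mathcal S_\Delta$ was introduced in [AFK]. The local problem is to prove the equivalence of three statements: $\mu\in\mathcal S_\Delta$; the truncated Lévy measure is in $\mathcal S_\Delta$; and $[\nu]$ is long-tailed with $[\mu]\sim[\nu]$. The best results known to me are the following.

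- **Compound Poisson laws.** Embrechts and Hawkes [EH] proved the equivalence on $\mathbb Z_+$. Matsui and Watanabe [MW, Theorem 4.1] proved it on $[0,\infty)$. They proved it on $\mathbb R$ with $\mathcal D_\Delta$ added to each statement.
- **General ID laws, $\mathcal S_\Delta$.** The equivalence is known when $[\nu]$ is assumed long-tailed and either the left tail has an exponential moment [WY1] or $\mathcal D_\Delta$ is added [MW, Theorem 4.6]. Theorems 4.8 and 4.9 of [MW] use stronger monotonicity instead of the long-tail assumption.
- **General ID laws, $\mathcal S_{loc}$.** It is known under a left exponential moment [WY2, Corollary 2.1], or with $\mathcal D_{loc}$ added [MW, Theorem 4.10].

Almost decrease is a real restriction [JWCC]. Matsui and Watanabe also ask whether $\mathcal S_\Delta$ and $\mathcal S_{ac}$ on the half-line, and $\mathcal S_\Delta\cap\mathcal D_\Delta$ and $\mathcal S_{ac}\cap\mathcal D_{ac}$ on the line, are closed under convolution roots within the ID laws.

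### New results

Fix any $r\ge0$ for which $\Pi=\nu_{>r}$ is finite. Note that $\Pi$ keeps the large negative jumps. Let $N$ be a nondegenerate normal law, and put
$$\Pi^\sharp=\Pi\ \text{ if $\mu$ has an atom},\qquad \Pi^\sharp=\Pi*N\ \text{ otherwise}.$$

**Theorem A.** *Let $\mu$ be any ID law on $\mathbb R$.*

1. *The following are equivalent:*
$$\text{(i) }\mu\in\mathcal S_\Delta;\qquad\text{(ii) }\Pi^\sharp\in\mathcal S_\Delta;\qquad\text{(iii) }\Pi^\sharp\in\mathcal L_\Delta\text{ and }[\mu]\sim[\Pi^\sharp].$$
*They imply $\mu^{*t}\in\mathcal S_\Delta$ and $[\mu^{*t}]\sim t[\mu]$ for every $t>0$.*
2. *If $\Pi\in\mathcal L_\Delta$, then $\Pi^\sharp$ may be replaced by $\Pi$ in part 1.*
3. *$\mu\in\mathcal S_{loc}$ $\iff$ $\Pi\in\mathcal S_{loc}$ $\iff$ $\Pi\in\mathcal L_{loc}$ and $[\mu]\sim[\nu]$ for every $c$.*

For compound Poisson laws, part 1 with $r=0$ is the two-sided theorem of [MW] with $\mathcal D_\Delta$ deleted. For atomless laws the smoothing cannot be omitted (Example 2).

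By Lemma 1(d) below, $\Pi\in\mathcal S_\Delta$ if and only if its restriction to $(0,\infty)$ is in $\mathcal S_\Delta$ and
$$\lim_{A\to\infty}\limsup_{x\to\infty}\int_{y<-A}\frac{[\nu](x-y)}{[\nu](x)}\,\nu(dy)=0.\tag{1}$$
For long-tailed $[\nu]$, almost decrease and a left exponential moment each imply (1). Thus (1) is the exact condition for which the earlier hypotheses were sufficient.

The second theorem improves the one-sided half of [MW, Theorem 4.1]. Let $\mathbb G(F)$ be the closed group generated by the support of $F$. The condition $c\in\mathbb G(F)$ says that $F$ is non-arithmetic or that $c$ is a multiple of its span.

**Theorem B.**

1. *A distribution $F$ on $[0,\infty)$ is in $\mathcal S_\Delta$ if and only if $c\in\mathbb G(F)$ and $[F^{*2}]\sim2[F]$.*
2. *For an ID law $\mu$ on $[0,\infty)$, we have $\Pi\in\mathcal S_\Delta$ if and only if $c\in\mathbb G(\mu)$ and $[\mu]\sim[\nu]$.*

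Part 1 is a local version of Chistyakov's lemma [C] that $\overline{F^{*2}}\sim2\overline F$ implies a long tail. In the local theory, long-tailedness has been a separate assumption since [CNW]. To my knowledge Theorem B is new even on $\mathbb Z_+$. There it says that $(p*p)_n\sim2p_n$ implies $p_{n+1}\sim p_n$, and that $\mu_n\sim\nu_n$ alone suffices in the Embrechts–Hawkes theorem. It fails on $\mathbb R$ (Example 3).

**Theorem C.** *Within the ID laws on $\mathbb R$, the classes $\mathcal S_\Delta$ and $\mathcal S_\Delta\cap\mathcal D_\Delta$ are closed under convolution roots. The classes $\mathcal S_{ac}$ and $\mathcal S_{ac}\cap\mathcal D_{ac}$ are not, even on $[0,\infty)$ with an absolutely continuous Lévy measure.*

## 2. Standard facts

By scaling, we take $c=1$ unless stated otherwise. The letter $C$ denotes a positive constant that may change.

**(F1)** If $h$ is long-tailed, then $h(x+u)/h(x)\to1$ locally uniformly in $u$, and $e^{\varepsilon x}h(x)\to\infty$ for every $\varepsilon>0$. If moreover $f$ is bounded on $\mathbb R$ and $f=O(h)$, then
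$$|f(x+u)|\le Ce^{|u|}h(x)\qquad(u\in\mathbb R,\ x\text{ large}).\tag{2}$$
These follow from the uniform convergence theorem and Potter's bounds for $h\circ\log$ [BGT, Theorems 1.2.1, 1.5.6].

**(F2)** An ID characteristic function has no zeros. An ID law whose Lévy measure has bounded support has all exponential moments. An ID law has an atom exactly when it has no Gaussian part and a finite Lévy measure [S, Lemma 7.5, Theorems 25.3, 27.4].

**(F3)** (Wiener.) If $k\in L^1$ has a zero-free Fourier transform, $f\in L^\infty$ and $k*f=0$, then $f=0$ a.e.

**(F4)** (Choquet–Deny.) A bounded continuous solution of $u=F*u$ is invariant under translation by $\mathbb G(F)$ [F, §XI.9].

**(F5)** Let $F\ne\delta_0$ be a law on $[0,\infty)$ and $\Sigma=\bigcup_j\operatorname{supp}F^{*j}$. If $\mathbb G(F)=\mathbb R$, then $\operatorname{dist}(x,\Sigma)\to0$ as $x\to\infty$. If $\mathbb G(F)=d\mathbb Z$, then $\Sigma$ contains all large multiples of $d$ [F, §V.4a].

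**(F6)** (Helly.) If $\rho_i$ are measures with locally uniformly bounded masses, then a subsequence of $[\rho_i]$ converges at every point to a difference of two monotone functions.

## 3. Proof of Theorem A

Given a long-tailed $h$, call $Q(A,x)$ *negligible* if
$$\lim_{A\to\infty}\limsup_{x\to\infty}|Q(A,x)|/h(x)=0.$$
A *weight* is a bounded long-tailed $h\ge0$ for which $\int_A^{x-A}h(x-y)h(y)\,dy$ is negligible. Let $\mathcal M(h)$ be the set of finite measures $\rho$ such that
$$[\rho]=O(h)\qquad\text{and}\qquad\int_{y<-A}h(x-y)\rho(dy)\ \text{ is negligible}.$$
If $h$ is a weight and $\rho\in\mathcal M(h)$, cutting $(A,x-A)$ into unit intervals and using (F1) shows that
$$\int_{|y|>A,\ x-y>A}h(x-y)\rho(dy)\quad\text{is negligible.}\tag{3}$$

**Lemma 1.** *In (a)–(c), let $h$ be a weight and $\rho,\sigma\in\mathcal M(h)$.*

*(a) $[\rho*\sigma]-\rho_{\le A}*[\sigma]-\sigma_{\le A}*[\rho]$ is negligible, and $\rho*\sigma\in\mathcal M(h)$.*

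*(b) For each $\varepsilon>0$ there are $B,C$ with $[\rho^{*n}]\le C(\|\rho\|+\varepsilon)^nh$ on $[B,\infty)$ for all $n$.*

*(c) If $\alpha,\beta$ are nonzero finite measures and $\alpha*\beta\in\mathcal M(h)$, then $\alpha\in\mathcal M(h)$.*

*(d) A distribution $F$ is in $\mathcal S_\Delta$ if and only if $[F]$ is a weight and $F\in\mathcal M([F])$.*

Part (d) is a form of [MW, Lemma 3.1]. Parts (b) and (d) give Kesten's bound for every $F\in\mathcal S_\Delta$ on $\mathbb R$, without the almost decrease assumed in [MW, Proposition 3.10].

*Proof.* (a) For $x>2A+1$ the difference equals
$$(\rho\otimes\sigma)\{(y,z):y+z\in(x-1,x],\ |y|>A,\ |z|>A\}.\tag{4}$$
One of $y,z$ is at most $x/2$, so (4) is negligible by (3). In particular $[\rho*\sigma]=O(h)$.

For a fixed large $A_0$, (3) gives $\int_{z<x-A_0}h(x-z)\sigma(dz)\le Ch(x)$ for large $x$. Applying this at $x-y$ yields
$$\iint_{y<-A,\ y+z<-2A}h(x-y-z)\sigma(dz)\rho(dy)\le C\int_{y<-A}h(x-y)\rho(dy).$$
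The case $z<-A$ is symmetric, and the two cases cover $\{y+z<-2A\}$. Hence $\rho*\sigma\in\mathcal M(h)$.

(b) Let $\rho_+$ and $\rho_-$ be the restrictions of $\rho$ to $[0,\infty)$ and $(-\infty,0)$. By (3) and (F1), there is $B\ge1$ such that $h$ is locally bounded away from zero on $[B,\infty)$ and
$$\int_{y\le x-B}h(x-y)\rho_\pm(dy)\le(\|\rho_\pm\|+\varepsilon)h(x)\qquad(x\ge B).$$
For $\rho_+$ we use the usual induction [AFK]. Put $k_n=\sup_{x\ge B}[\rho_+^{*n}](x)/h(x)$, so that $k_0=0$. Since $\rho_+((x-B,x])\le Ch(x)$ for $x\ge B$,
$$k_{n+1}\le(\|\rho_+\|+\varepsilon)k_n+C\|\rho_+\|^n.$$
Hence $k_n\le C(\|\rho_+\|+\varepsilon)^n$.

For $\rho_-$ the restriction $y\le x-B$ is void, and convolution with $\rho_-$ uses only values to the right of $x$. So on $[B,\infty)$,
$$[\rho_+^{*j}*\rho_-^{*l}]\le C(\|\rho_+\|+\varepsilon)^j(\|\rho_-\|+\varepsilon)^lh.$$
The binomial theorem gives (b) with $2\varepsilon$ in place of $\varepsilon$.

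(c) Choose $a$ with $p=\beta([-a,a])>0$. Then $p[\alpha](x)\le(\alpha*\beta)((x-a-1,x+a])=O(h(x))$. Also, for large $x$,
$$p\int_{y<-A-a}h(x-y)\alpha(dy)\le2\int_{u<-A}h(x-u)(\alpha*\beta)(du).$$

(d) Let $h=[F]$ be long-tailed. Since $F_{\le A}*h\sim\|F_{\le A}\|h$ for large $A$, we have $F\in\mathcal S_\Delta$ exactly when (4), with $\rho=\sigma=F$, is negligible. So (a) gives sufficiency. Conversely, (4) is at least $\int_{|y|>A,\,y\le x-A-1}h(x-y)F(dy)$. This dominates the integral over $y<-A$. Cutting into unit intervals shows that it also dominates a constant multiple of $\int_{A+2}^{x-A-2}h(x-y)h(y)dy$. ∎

Relative to a long-tailed $h$, say that $\rho$ has *pointwise limit* $b$ if $[\rho]/h\to b$. Say that it has *mean limit* $b$ if
$$\int_0^1\left|\frac{[\rho](x+u)}{h(x)}-b\right|du\to0.$$
By (F1), any bounded interval may replace $[0,1]$, and a pointwise limit is a mean limit. Convolution with a compactly supported finite measure $\alpha$ multiplies a limit of either kind by $\|\alpha\|$.

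**Lemma 2.** *Let $h$ be a weight, and let $\rho\in\mathcal M(h)$ have limit $b$ of either kind. Let $\Phi(z)=\sum c_nz^n$ have radius of convergence greater than $\|\rho\|$. Then $\Phi(\rho)=\sum c_n\rho^{*n}$ satisfies $[\Phi(\rho)]=O(h)$ and has limit $\Phi'(\|\rho\|)b$ of the same kind.*

*Proof.* By Lemma 1(a) and induction, $\rho^{*n}$ has limit $n\|\rho\|^{n-1}b$. Lemma 1(b) justifies termwise passage to the limit. ∎

The next lemma determines exactly how much information the small jumps destroy. The use of Wiener's theorem in convolution root problems follows Watanabe [W1].

**Lemma 3.** *Let $h$ be long-tailed, $b>0$, and $\rho$ a finite measure with $[\rho]=O(h)$. Let $\sigma$ be an ID law whose Lévy measure has bounded support. Then $[\sigma*\rho]\sim bh$ if and only if $\rho$ has limit $b$, where the limit is pointwise if $\sigma$ has an atom and in mean otherwise.*

*Proof.* Suppose that $\sigma$ has an atom. Then $\sigma=e^{-\|\pi\|}\delta_a*\exp(\pi)$ for a finite measure $\pi$ with bounded support. Its convolution inverse is $e^{\|\pi\|}\delta_{-a}*\exp(-\pi)$. This is a signed measure of total mass one whose variation has all exponential moments. Both directions follow from (2) and dominated convergence.

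Suppose that $\sigma$ is atomless, and let $x_i\to\infty$. By (F6), along a subsequence, $[\rho](x_i+u)/h(x_i)\to f(u)$ for every $u$. The function $f$ is bounded and has at most countably many discontinuities. By (2),
$$[\sigma*\rho](x_i+u)/h(x_i)\to\sigma*f(u)\qquad\text{for every }u.$$

If $\rho$ has mean limit $b$, then $f=b$ a.e., and hence outside a countable set. So $\sigma*f(0)=b$.

Conversely, if $[\sigma*\rho]\sim bh$, then $\sigma*(f-b)=0$. Applying (F3) to the density of $\sigma*N$ gives $f=b$ a.e. Bounded convergence gives the mean limit along the subsequence.

Since the sequence $x_i$ was arbitrary, both directions follow. ∎

### Part 1

In this proof, "limit" means pointwise limit if $\mu$ has an atom, and mean limit otherwise. For $s\ge r$ write
$$\mu=\sigma_s*\eta_s,\qquad\eta_s=e^{-\|\nu_{>s}\|}\exp(\nu_{>s}).$$
By (F2), $\sigma_s^{*t}$ has an atom exactly when $\mu$ does. We show that each of (i)–(iii) is equivalent to

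$(*)$ there is a weight $h$ such that $\Pi\in\mathcal M(h)$ and $\Pi$ has limit $1$.

**(i) implies $(*)$.** Take $h=[\mu]$, and choose $s$ with $\lambda=\|\nu_{>s}\|<\log2$. By Lemma 1(c,d), $h$ is a weight and $\eta_s\in\mathcal M(h)$. By Lemma 3, $\eta_s$ has limit $1$.

We now take a logarithm, as in [EGV]. The positive measure $\beta=e^\lambda\eta_s-\delta_0$ lies in $\mathcal M(h)$, has mass $e^\lambda-1<1$, and has limit $e^\lambda$. By Lemma 2, $\nu_{>s}=\log(\delta_0+\beta)$ has limit $1$. It lies in $\mathcal M(h)$ because $\nu_{>s}\le\beta$. Finally, $\Pi-\nu_{>s}$ has bounded support.

**$(*)$ implies (i), (ii) and (iii).** By Lemma 2, $[\eta_r^{*t}]=O(h)$ and $\eta_r^{*t}$ has limit $t$. Lemma 3 gives $[\mu^{*t}]\sim th$ for every $t>0$. Comparing $t$ with $2t$ shows that $\mu^{*t}\in\mathcal S_\Delta$.

By (F1), $N\in\mathcal M(h)$. Lemmas 1(a) and 3 therefore give $\Pi^\sharp\in\mathcal M(h)$ and $[\Pi^\sharp]\sim h$. This proves (iii), and Lemma 1(d) gives (ii).

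**(ii) implies $(*)$.** Take $h=[\Pi^\sharp]$ and apply Lemmas 1(c,d) and 3.

**(iii) implies $(*)$.** Take $h=[\mu]$, which is long-tailed. Put $\sigma=\sigma_r$ and $\lambda=\|\Pi\|$. The first estimate in the proof of Lemma 1(c) gives $[\Pi]=O(h)$. By Lemma 3, $\Pi$ has limit $1$, and $[\sigma*\Pi_{>A}]\sim h$ for every $A$.

From $\Pi^{*n}\ge n\,\Pi_{\le A}^{*(n-1)}*\Pi_{>A}$ we obtain, on letting $A\to\infty$,
$$\liminf\,[\sigma*\Pi^{*n}]/h\ge n\lambda^{n-1}.$$
Now $e^\lambda h=\sum_n[\sigma*\Pi^{*n}]/n!$. Applying Fatou's lemma to the terms with $n\ne2$ gives $\limsup[\sigma*\Pi^{*2}]/h\le2\lambda$. Since $\Pi^{*2}\ge2\Pi_{\le A}*\Pi_{>A}+\Pi_{>A}^{*2}$, it follows that
$$\limsup\,[\sigma*\Pi_{>A}^{*2}]/h\le2\|\Pi_{>A}\|.$$
Choose $B\ge A$ with $[\sigma*\Pi_{>A}]\ge h/2$ on $(B,\infty)$. Then
$$\int_{|y|>B,\ x-y>B}h(x-y)\Pi(dy)\le2[\sigma*\Pi_{>A}^{*2}](x).$$
So (3) holds for $\Pi$, and in particular $\Pi\in\mathcal M(h)$. Because $\Pi$ has limit $1$, we have $\Pi((y-2,y])\ge h(y)/2$ for large $y$. Cutting (3) into intervals of length 2 now shows that $h$ is a weight.

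### Parts 2 and 3

If $\Pi\in\mathcal L_\Delta$, Lemma 3 gives $[\Pi^\sharp]\sim[\Pi]$. Lemma 1(a,c,d) then shows that $\Pi^\sharp\in\mathcal S_\Delta$ if and only if $\Pi\in\mathcal S_\Delta$. This proves part 2.

For part 3 it remains to show that $\mu\in\mathcal S_{loc}$ implies $\Pi\in\mathcal L_{loc}$. Put $h_c(x)=\mu((x-c,x])$, so that $h_{kc}\sim kh_c$ for $k\in\mathbb N$. Fix $c$, and put $\varepsilon=c/k$ with $k\ge2$. For $0\le u\le\varepsilon$,
$$\Pi((x-u-c+\varepsilon,\,x-u])\le\Pi((x-c,x])\le\Pi((x+u-c-\varepsilon,\,x+u]).$$
Average over $u$. By the mean limits obtained above for the window lengths $c\mp\varepsilon$, the outer averages are asymptotic to $h_{c\mp\varepsilon}\sim(1\mp1/k)h_c$. Letting $k\to\infty$ gives $\Pi((x-c,x])\sim h_c(x)$. ∎

## 4. Proof of Theorem B

**Necessity.** Suppose that $F\in\mathcal L_\Delta$ is carried by $d\mathbb Z$ and $1\notin d\mathbb Z$. The jump of $[F]$ at $jd$ is exactly $F(\{jd\})$, so (F1) gives $F(\{jd\})=o([F](jd))$. Summing over a window gives $[F]=o([F])$, a contradiction. Together with Theorem A, this proves both "only if" statements.

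For sufficiency we first show that $[F]$ cannot increase at an exponential rate. We then apply a maximum principle.

### 4.1 Two lemmas

**Lemma 4.** *Let $F$ be a law on $[0,\infty)$ with $g=[F]$ eventually positive. Suppose that for each $B$ we have $4g\ge F_{\le B}*g$ eventually. Then $g(x)\ge e^{-Cx}$ for all large $x$.*

*Proof.* Let $g>0$ on $[z_0-1,\infty)$. Put $Z=\{z\ge z_0:g(z-)=0\}$, where $g(z-)=F([z-1,z))$. Every point of $Z$ is an atom of $F$, so distinct points of $Z$ are more than 1 apart.

Suppose that $z\in Z$. Then $F((z-1-\varepsilon,z-1))=g(z-\varepsilon)>0$ for $0<\varepsilon<1$. So the restriction of $F$ to $(z-2,z-1)$ is not concentrated at one point. For each $x$, at most one $y$ in that interval has $x-y\in Z$. Taking left limits in the hypothesis therefore gives $g(x-)>0$ for all large $x$.

Thus $Z$ is bounded, and the càdlàg function $g$ is locally bounded away from zero far to the right. Choose $B$ with $p=F([1,B])>0$, and iterate the inequality $g(x)\ge\frac p4\inf_{[x-B,x-1]}g$. ∎

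From here to the end of §4.3, assume that $F$ is a law on $[0,\infty)$, that $1\in\mathbb G=\mathbb G(F)$, and that $g=[F]$ satisfies $F*g\sim2g$. Expanding $(F_{\le A}+F_{>A})^{*2}$ gives, for each fixed $A$,
$$g\sim F_{\le A}*g+\tfrac12[F_{>A}^{*2}].\tag{5}$$
For $\gamma>0$ put
$$H(dy)=e^{-\gamma y}F(dy),\qquad\theta=1-\|H\|>0,\qquad V_\gamma=\theta\sum_{j\ge0}H^{*j}.$$
Then $V_\gamma$ is a probability measure. Let $I_j=(j-1,j]$. Call $\tau$ a *unit measure* if it is carried by $\mathbb G$ and $\tau(I_j)=1$ for every $j\in\mathbb Z$.

**Lemma 5.** *As $\gamma\downarrow0$, $[V_\gamma*\tau](x)\to1$ uniformly in $x\in\mathbb R$ and in unit measures $\tau$. Also $V_\gamma([0,B])\to0$ for each $B$.*

*Proof.* The second claim holds because $\theta\to0$ and the renewal measure $\sum F^{*j}$ is locally finite.

For the first, take $\gamma_i\to0$, unit measures $\tau_i$, and points $x_i$. After integer shifts we may assume $x_i\in[0,1)$. The measures $\chi_i=V_{\gamma_i}*\tau_i$ give mass between $L-1$ and $L+1$ to every interval $(x,x+L]$ with $L\in\mathbb N$. Pass to a vague limit $\chi$.

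Since $V_\gamma=\theta\delta_0+H*V_\gamma$, the total variation of $V_\gamma-F*V_\gamma$ is at most $2\theta$. Hence $\chi*w=F*\chi*w$ for every continuous $w$ with compact support. By (F4), $\chi$ is a Haar measure of $\mathbb G$, and the mass bounds force $\chi((0,1])=1$. Whether $\mathbb G=\mathbb R$ or $\mathbb G=d\mathbb Z$, it follows that $[\chi_i](x_i)\to1$. ∎

### 4.2 An a priori bound

**Proposition 6.** *For each $\gamma>0$ there is $K_\gamma$ such that*
$$g(y)\le K_\gamma e^{\gamma(y-x)}g(x)\qquad(x\text{ large},\ y\ge x-1).$$

The idea is that convolution roughly halves the factor by which a function fails to be decreasing. By (5), convolution also reproduces $g$, so that factor cannot be large.

*Proof.* It suffices to treat small $\gamma$.

**Step 1: constants.** By Lemma 4, fix $x_0\ge1$ such that $g$ is locally bounded away from zero on $[x_0,\infty)$. For each $T>x_0$ and all large $x$,
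$$g(y)\le C_T\,g(x)\qquad(x-T\le y\le x-x_0).\tag{6}$$
Indeed, $3g(x)\ge\int_{(y-1,y]}g(x-u)F(du)\ge g(y)\inf_{[x_0,T+1]}g$.

Put $k(x)=e^{-\gamma x}\mathbf 1_{[0,1)}(x)$ and $f=H*k$. Then $f(x)=e^{-\gamma x}g(x)\le1$. For integers $A\ge x_0$ and $J\ge2$ put
$$a=H_{\le A},\qquad b=H_{>A},\qquad S=\tfrac12\,b*b*k,$$
and let $V$ be the restriction of $\theta\sum_{j<J}a^{*j}$ to $[x_0+2,\infty)$.

As $A,J\to\infty$, the measure $V$ increases to the restriction of $V_\gamma$ to that half-line. Also $[\tau]\le2$ for unit measures. By Lemma 5, for each sufficiently small $\gamma$ we can therefore fix $A,J$ so that
$$e^{-\gamma}[V*\tau]\ge\tfrac34\ \text{ for all unit measures }\tau,\qquad 2e^{2\gamma}\sum_{j\ge A}e^{-\gamma j}\le\theta.\tag{7}$$
Put $T=JA+1$. Relation (5) reads $f\sim a*f+S$. Since $a$ has compact support, we may iterate this $J$ times, obtaining
$$\theta f(x)\ge(1-o(1))\,V*S(x).\tag{8}$$

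**Step 2: an extremal pair.** For large $X$ define the finite, nondecreasing quantity
$$K=K(X)=\sup\{f(y)/f(x):\ x\ge A,\ x-T\le y\le X\}.$$
It suffices to show that $K$ is bounded. Suppose that $K\to\infty$. All limits in the rest of this proof are as $X\to\infty$.

Choose real numbers $m\ge A$ and $n\in[m-T,X]$ with $f(n)\sim M$, where $M=Kf(m)$. Then
$$f\le M\quad\text{on }[m-T,X].\tag{9}$$
Since $f\le1$, we have $f(m)\to0$, so $m\to\infty$. By (6), $n>m-x_0$ for large $X$. Hence $n-A>m-T$, and (9) gives $a*f(n)\le(1-\theta)M$. Therefore
$$S(n)\ge(\theta-o(1))M.\tag{10}$$

**Step 3: a decreasing minorant.** Let $R(z)=\sup_{z\le y\le X}f(y)$, with $R(z)=0$ for $z>X$. The function $R$ is nonincreasing, and $R(z)\le e^{-\gamma z}$. For integers $j>A$,
$$R(j)\le Kf(j)\le KH(I_j).$$
Define a unit measure $\tau$ by $\tau|_{I_j}=H|_{I_j}/H(I_j)$ for $j>A$, and $\tau|_{I_j}=\delta_j$ otherwise. Put
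$$q=\frac1K\sum_{j>A}R(j)\,\tau|_{I_j}\le b,\qquad W=2b-q.$$
As measures,
$$q*W\le b*b\le\tfrac12(b+q)*W,\tag{11}$$
because the two differences are $(b-q)^{*2}$ and $\frac12q*(b-q)$. We estimate
$$I=\int_{y\le m-T}R(n-y-1)\,W(dy)$$
from both sides.

**Step 4: lower bound for $I$.** For $z\le X$ we have $b*k(z)\le R(z-1)$ and $q*k(z)\le2R(z-1)/K$. Both convolutions vanish for $z\le A$. By (11),
$$S(n)\le\frac14\Big(1+\frac2K\Big)\int_{y<n-A}R(n-y-1)\,W(dy).$$
Cover $(m-T,n-A)$ by the intervals $(n-j-1,n-j]$ with $j\ge A$ and $n-j>m-T$. By (9), each has $W$-mass at most $2e^\gamma f(n-j)\le2e^\gamma M$. On it, $R(n-y-1)\le e^{-\gamma(j-1)}$.

By (7), these intervals contribute at most $\theta M$ to the integral. With (10) this gives
$$I\ge(3\theta-o(1))M.\tag{12}$$

**Step 5: upper bound for $I$.** Let $y\le m-T$ and $v\in\operatorname{supp}V\subset[x_0+2,(J-1)A]$. Put $z=m-y-v$, so that $z\ge A+1$. Every $I_j$ that meets $(z-1,z]$ satisfies
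$$A<j<z+1\le m-y-x_0-1<n-y-1.$$
Hence
$$q*k(z)\ge e^{-\gamma}K^{-1}R(n-y-1)\,[\tau](z).$$
Integrate with respect to $V(dv)$ and $W(dy)$. By (7) and (11), we get $V*S(m)\ge3I/(8K)$. Now (8) and (12) give
$$\theta M=\theta Kf(m)\ge(1-o(1))\tfrac38I\ge\big(\tfrac98-o(1)\big)\theta M.$$
This is a contradiction. ∎

### 4.3 Proof of part 1

By Proposition 6, $g(x+u)/g(x)$ lies between two positive constants for $|u|\le1$ and large $x$. Call $\phi$ a *profile* if
$$\phi(u)=\lim_i g(x_i+u)/g(x_i)\quad\text{for all }u,$$
where $x_i\in\mathbb G$ and $x_i\to\infty$. By (F6), every such sequence has a subsequence that defines a profile. If $\mathbb G=d\mathbb Z$, both $g$ and $\phi$ are constant on each $[jd,(j+1)d)$.

Every profile is positive and has the following properties.

- $\phi(0)=1$, and $\phi(u+y)\le K_\gamma e^{\gamma y}\phi(u)$ for all $y\ge0$ and $\gamma>0$.
- The variation of $\log\phi$ on unit intervals is uniformly bounded. Indeed, the variation of $g$ on $[x,x+1]$ is at most $g(x)+g(x+1)$.
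- $F*\phi\le\phi$, by (5) and Fatou's lemma.

Fix a positive $t\in\mathbb G$, and let $\kappa=\limsup g(x+t)/g(x)\in(0,\infty)$. We show that $\kappa\le1$. Choose a profile with $\phi(t)=\kappa$, and put
$$D(u)=\kappa\phi(u)-\phi(u+t).$$
Then $D\ge0$ and $D(0)=0$.

We claim that $D\ge F*D$. Fix $\varepsilon>0$. For all large $A$ and all real $z$,
$$\kappa[F_{>A}](z)-[F_{>A}](z+t)\ge-\varepsilon g(z)-Cg(A)\mathbf 1_{\{A-t<z<A+1\}},$$
with $C$ independent of $A$. Convolve with $F_{>A}$, evaluate at $x_i+u$, and use (5) at $x_i+u$ and $x_i+u+t$. Dividing by $g(x_i)$ and passing to the limit gives
$$D(u)\ge F_{\le A}*D(u)-\varepsilon\phi(u)-Cg(A)\phi(u-A).$$
Here $g(A)\phi(u-A)\le C\int_{(A-1,A]}\phi(u-y)F(dy)$, which tends to $0$ as $A\to\infty$ because $F*\phi(u)<\infty$. Letting $A\to\infty$ and then $\varepsilon\to0$ proves the claim.

It follows that $\int D(-y)F^{*j}(dy)=0$ for every $j$. Thus
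$$\ell(y)=\log\phi(t-y)-\log\phi(-y)-\log\kappa$$
vanishes $F^{*j}$-a.e. for every $j$. We now use (F5). If $\mathbb G=d\mathbb Z$, then $\ell$ vanishes eventually. If $\mathbb G=\mathbb R$, its zeros become dense at infinity, and the variation bound gives $\int_Y^{Y+1}|\ell|\to0$. In both cases,
$$Y\log\kappa+o(Y)=\int_0^Y\log\frac{\phi(t-y)}{\phi(-y)}\,dy=\int_0^t\log\frac{\phi(s)}{\phi(s-Y)}\,ds\le t(\log K_\gamma+\gamma Y).$$
Let $Y\to\infty$ and then $\gamma\to0$. This gives $\kappa\le1$.

Since $t$ was arbitrary, every profile is nonincreasing. As $\int\phi(-y)F(dy)\le\phi(0)=1$ and $F$ has unbounded support, every profile equals $1$ on $(-\infty,0]$. Hence $g$ is long-tailed, and $F\in\mathcal S_\Delta$. ∎

### 4.4 Proof of part 2

Assume $1\in\mathbb G(\mu)$ and $g=[\mu]\sim[\nu]$. Write $\tilde\rho(dx)=x\rho(dx)$. Let $d_0\ge0$ be the drift of $\mu$, and put $\zeta=d_0\delta_0+\tilde\nu$. Differentiating Laplace transforms gives
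$$\tilde\mu=\zeta*\mu,\qquad\widetilde{\mu^{*2}}=2\,\tilde\mu*\mu.$$
We have $[\zeta]\sim[\tilde\mu]\sim xg(x)$. So the first identity implies the hypothesis of Lemma 4, and $g(x)\ge e^{-Cx}$ eventually.

Given $\varepsilon>0$, choose $A\ge r$ so large that, on all of $\mathbb R$,
$$|[\tilde\mu]-[\zeta]|\le\varepsilon[\tilde\mu]+Ag+[\zeta_{\le A}].$$
Convolving with $\mu$ gives
$$|[\tilde\mu*\mu]-[\tilde\mu]|\le\varepsilon[\tilde\mu*\mu]+A[\mu^{*2}]+[\zeta_{\le A}*\mu].\tag{13}$$
With $\mu=\sigma_A*\eta_A$ as in §3, we have $\zeta_{\le A}*\mu=\tilde\sigma_A*\eta_A$. Therefore
$$[\zeta_{\le A}*\mu](x)\le\varepsilon xg(x)+\tilde\sigma_A((\varepsilon x,\infty)).$$
The last term is $o(g(x))$, because $\sigma_A$ has all exponential moments. Dividing (13) by $x$ now gives
$$\big|\tfrac12[\mu^{*2}]-g\big|\le(\varepsilon+o(1))\big([\mu^{*2}]+g\big).$$
Thus $[\mu^{*2}]\sim2[\mu]$. By part 1, $\mu\in\mathcal S_\Delta$, so $\Pi\in\mathcal L_\Delta$. Theorem A(2) gives $\Pi\in\mathcal S_\Delta$. ∎

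## 5. Proof of Theorem C

Let $\rho$ be ID with $\rho^{*n}\in\mathcal S_\Delta$. Theorem A with $t=1/n$ gives $\rho\in\mathcal S_\Delta$ and $[\rho]\sim[\rho^{*n}]/n$. So membership of $\mathcal D_\Delta$ is inherited as well.

For the negative assertion, let $U_n$ be the uniform law on $[\sqrt n,\sqrt n+e^{-n}]$. Let $\mu$ be the driftless ID law on $[0,\infty)$ with
$$\nu(dx)=\tfrac32x^{-1}e^{-x}dx+\sum_{n\ge2}n^{-2}U_n(dx).$$
Then $\nu((x,x+c])\sim2cx^{-3}$ for every $c$, so $\nu_{>1}\in\mathcal S_{loc}$. The gamma factor gives $|\hat\mu(z)|\le(1+z^2)^{-3/4}$.

By [W2, Theorem 1.2], a driftless ID law on $[0,\infty)$ with integrable characteristic function and $\nu_{>1}\in\mathcal S_{loc}$ has a subexponential density asymptotic to $\nu((x,x+1])$. Hence $\mu\in\mathcal S_{ac}\cap\mathcal D_{ac}$.

Now let $t\le1/2$. We have $\mu^{*t}\ge C_t\,n^{-2}\,\Gamma*U_n$, where $\Gamma$ is the gamma law of shape $3t/2$. So
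$$\mu^{*t}\big([\sqrt n,\sqrt n+2e^{-n}]\big)\ge C_t'\,n^{-2}e^{-3n/4}.$$
Every density of $\mu^{*t}$ is therefore unbounded at infinity. A long-tailed density tends to zero, by (F1) and integrability. Thus no root $\mu^{*1/k}$ with $k\ge2$ is in $\mathcal S_{ac}$. ∎

## 6. Examples

**Example 1: Theorem A beyond the earlier hypotheses.** Let $\nu$ have density $w(x)=x^{-7+\sin\sqrt x}$ on $(1,\infty)$ and $|x|^{-1-\alpha}$ on $(-\infty,-1)$, where $\alpha>0$. The small jumps and the Gaussian part are arbitrary. Neither almost decrease nor a left exponential moment holds. We show that $\mu\in\mathcal S_{loc}$ if $\alpha>4$, and that $\mu$ is in no $\mathcal S_\Delta$ if $\alpha<4$.

Since $(\log w)'=O(x^{-1/2}\log x)$, the function $w$ is long-tailed. Fix $0<\beta<1/2$. The ratio $w(x-y)/w(x)$ is bounded for $|y|\le x^\beta$, and it is $O(x^2)$ for all $y\le x/2$. So it is at most $C(1+|y|)^{2/\beta}$ for $y\le x/2$. If $\alpha>4$, choose $\beta$ with $2/\beta<\min(\alpha,5)$. This bound is then $\nu_{>1}$-integrable, so $\nu_{>1}\in\mathcal S_{loc}$ by Lemma 1(d).

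If $\alpha<4$, take $x_n=(2\pi n-\pi/2)^2$. The interval $\{z:|\sqrt z-2\pi n-\pi/2|\le\varepsilon\}$ has length of order $n$ and lies at distance of order $n$ to the right of $x_n$. Its contribution to the integral in (1) is at least a constant times $n^{2+2\cos\varepsilon-\alpha}$. For small $\varepsilon$ this diverges, so (1) fails. Both claims now follow from Theorem A.

**Example 2: the smoothing is necessary.** Take $c=1$ and
$$\nu(dx)=x^{-1}\mathbf 1_{(0,1)}(x)\,dx+\sum_{n\ge2}n^{-2}\delta_{n-1/n}(dx).$$
Then $\mu$ is atomless. Relative to the weight $h=\min(1,x^{-2})$, the measure $\nu_{>1}$ lies in $\mathcal M(h)$ and has mean limit $1$. So $(*)$ holds, and $\mu\in\mathcal S_\Delta\cap\mathcal D_\Delta$. But $[\nu](n+1-1/n)=0$ for all $n\ge2$, so $\nu_{>1}\notin\mathcal L_\Delta$.

**Example 3: Theorem B is one-sided.** Let $\mu$ be compound Poisson with
$$\nu(dx)=e^{-x}x^{-2}\mathbf 1_{\{x>1\}}dx+\lambda\delta_{-1}(dx),$$
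where $\lambda$ is chosen so that $\int(e^x-1)\nu(dx)=0$. Then $e^x\mu(dx)$ is compound Poisson with Lévy measure $e^x\nu(dx)\in\mathcal S_{loc}$. Apply Theorem A to it, and undo the tilt on short subintervals of $\Delta$. This gives $[\mu^{*t}]\sim t[\nu]$ for all $t$ and $c$. So $\mathbb G(\mu)=\mathbb R$, $[\mu]\sim[\nu]$ and $[\mu^{*2}]\sim2[\mu]$, although $\mu\notin\mathcal L_\Delta$.
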